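# A short proof of Fourier–Mukai symmetry and the strong Bogomolov–Gieseker inequality on abelian threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Fourier–Mukai transforms between abelian threefolds identify the double-tilted hearts of Bayer–Macrì–Toda, and that the strong Bogomolov–Gieseker inequality holds on every abelian threefold. Both statements follow from one estimate for subsheaves of a Fourier–Mukai transform. The estimate is proved by counting sections and holds in every dimension $g\ge2$.

## 1. Introduction

We work over $\mathbb C$. For a complexified ample class $\Omega=B+i\omega$ on a threefold, let $\mathcal A_\Omega$ be the double-tilted heart of [BMT], recalled in §2.

Let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence between derived categories of abelian varieties whose kernel is a vector bundle $\mathcal E$ of rank $r$. This includes the universal families of simple semihomogeneous bundles considered in [Pi1]. Write $\Phi^H$ for the action on cohomology, and put
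$$D_X=c_1(\mathcal E|_{X\times\{y\}})/r,\qquad D_Y=c_1(\mathcal E|_{\{x\}\times Y})/r .$$
Fix an ample class $\ell_X\in \mathrm{NS}_{\mathbb Q}(X)$. As we reprove in §3, there is an ample class $\ell_Y\in\mathrm{NS}_{\mathbb Q}(Y)$ with
$$\Phi^H(e^{-D_X+\ell_X})\in\mathbb Q_{>0}\cdot e^{D_Y-\ell_Y}.\tag{1}$$

**Theorem.**

**(A)** *Suppose $\dim X=3$. For every real $\lambda>0$ and for $k=1,2$,*
$$\Phi[k](\mathcal A_{\Omega_k})=\mathcal A_{\Omega_k'},\qquad \Omega_k=-D_X+\lambda e^{ik\pi/3}\ell_X,\quad \Omega'_k=D_Y-\lambda^{-1}e^{-ik\pi/3}\ell_Y .$$

**(B)** *Let $X$ be any abelian threefold, let $B\in\mathrm{NS}_{\mathbb R}(X)$, and let $\omega$ be a positive real multiple of an ample divisor class. Every $\nu_{\omega,B}$-semistable object $E$ with $\nu_{\omega,B}(E)=0$ satisfies*
$$\mathrm{ch}_3^B(E)\le\frac{\omega^2}{18}\,\mathrm{ch}_1^B(E).$$

This is the main theorem of [Pi1, Theorem 1.3], with (B) in the generality of [BMS, Theorem 1.1].

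### Previous proofs

Maciocia and Piyaratne [MP1, MP2] treated principally polarized threefolds of Picard rank one. Piyaratne announced the general case in [Pi1] and proved it in [Pi2]. This is the only approach to (A) that I know. It uses the Mukai and duality spectral sequences to study the transforms of several classes of torsion and torsion-free sheaves. The outcome is that $\Phi$ sends the first tilted heart into three consecutive degrees. A second analysis then treats tilt stability, and (B) is deduced through the simple objects of $\mathcal A_\Omega$.

Bayer, Macrì and Stellari [BMS] were the first to prove (B) for all abelian threefolds. They reduce to a limiting case by wall-crossing and induction on the discriminant, and settle that case with multiplication maps.

Inequalities with error terms, or at large volume, have recently been obtained on arbitrary threefolds [CF, LLPZ, Re]; see also [OAI]. On an abelian threefold the error term of [LLPZ] can be scaled away by multiplication maps. That route rests on the general existence theorem for stability conditions [Li], and it does not address (A).

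### What is new

The theorem is known; the contribution is the proof. It has two ingredients.

1. **One estimate** (Proposition 2) bounds the whole Hilbert polynomial of every subsheaf of the lowest cohomology sheaf of a transform. It replaces the case-by-case study of sheaves.
2. **A different intermediate heart.** We compare the tilts of coherent sheaves at $-D_X$ and $D_Y$, rather than at $\operatorname{Re}\Omega_k$ and $\operatorname{Re}\Omega_k'$. These differ by a single tilt, so (A) reduces to three sign checks (§5).

The proof uses no spectral sequences, no analysis of reflexive sheaves or simple objects, no wall-crossing induction, and no Bogomolov inequality for complexes.

Several ideas are borrowed. Restricting $m^*E$ to a divisor in a fixed linear system comes from [BMS, §7], and restriction to divisors also appears in [MP1, Proposition 4.15]. The comparison of $m^*E\otimes L^{-1}$ with Hilbert polynomials on the dual variety is used in [JP]. The slope bounds in the proof of Lemma 5 are essentially [MP1, Proposition 3.1]. Deducing (B) from (A) is the strategy of [MP1, MP2].

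## 2. Notation and standard facts

### Hearts

For hearts of bounded t-structures, write $\mathcal C\le\mathcal C'$ if $\mathcal C\subset D^{\ge0}_{\mathcal C'}$, or equivalently $\mathcal C'\subset D^{\le0}_{\mathcal C}$. This is a partial order. If $\mathcal C\le\mathcal C'\le\mathcal C''$, then $\mathcal C\cap\mathcal C''\subset\mathcal C'$.

We call $\mathcal C'$ a *tilt* of $\mathcal C$ if $\mathcal C\le\mathcal C'\le\mathcal C[1]$. In that case $(\mathcal T,\mathcal F)=(\mathcal C\cap\mathcal C',\ \mathcal C\cap\mathcal C'[-1])$ is a torsion pair in $\mathcal C$, and $\mathcal C'=\langle\mathcal F[1],\mathcal T\rangle$ [BMT, §2.3].

**Lemma 1.** *If $\mathcal C_1,\mathcal C_2$ are tilts of $\mathcal C$ and $\mathcal C\cap\mathcal C_1\cap\mathcal C_2[-1]=0$, then $\mathcal C_2\le\mathcal C_1$.*

*Proof.* The hypothesis says $\mathcal T_1\cap\mathcal F_2=0$. Since $\mathcal T_1$ is closed under quotients, $\mathcal T_1\subset\mathcal T_2$. Hence $\mathcal C_1\subset\langle\mathcal C[1],\mathcal T_2\rangle\subset D^{\le0}_{\mathcal C_2}$. ∎

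### Slopes

Let $X$ be an abelian variety of dimension $g\ge2$, with a rational ample class $\ell$ and a *twist* $D\in\mathrm{NS}_{\mathbb R}(X)$. Put $\mathrm{ch}^D=e^{-D}\mathrm{ch}$ and
$$v_i=\frac{i!\,\ell^{g-i}\,\mathrm{ch}_i^D}{\ell^g},\qquad \mu=\frac{v_1}{v_0},\qquad \rho_s=v_1-sv_0,\qquad w=(v_1,\dots,v_g).$$
Thus $v_0$ is the rank, and torsion sheaves have $\mu=+\infty$. We order the vectors $w$ lexicographically.

Let $\mathcal T_s$ and $\mathcal F_s$ consist of the sheaves whose Harder–Narasimhan (HN) slopes are all $>s$ and all $\le s$, respectively. Put $\mathcal B_s=\langle\mathcal F_s[1],\mathcal T_s\rangle$. The first two facts below are immediate.

**(S1)** We have $\rho_s\ge0$ on $\mathcal B_s$. If $E\in\mathcal B_s$ and $\rho_s(E)=0$, then $\mathcal H^0(E)$ is supported in codimension $\ge2$, and $\mathcal H^{-1}(E)$ is zero or semistable of slope $s$.

**(S2)** Every nonzero sheaf in $\mathcal T_0$ has $w>0$. So a sheaf all of whose subsheaves have $w\le0$ lies in $\mathcal F_0$.

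**(S3)** Let $f:X'\to X$ be an isogeny, and give $X'$ the classes $f^*\ell$ and $f^*D$. Then $v(f^*E)=v(E)$ and $v(f_*E')=(\deg f)\,v(E')$. Both functors preserve $\mathcal T_s$ and $\mathcal F_s$, so they are exact on $\mathcal B_s$. Indeed, $f^*$ preserves and reflects semistability [HL, Lemma 3.2.2], and $f^*f_*E'$ is a sum of translates of $E'$.

**(S4)** *Bogomolov's inequality* [HL, Theorem 7.3.1], combined with the Hodge index theorem: a torsion-free semistable sheaf has $v_0v_2\le v_1^2$.

**(S5)** *Flenner's theorem* [HL, Theorem 7.1.1]. Let $L_0$ be very ample with class proportional to $\ell$. A torsion-free semistable sheaf restricts to a semistable sheaf on a general member of $|L_0^j|$, for all $j$ above a bound depending only on $(X,L_0)$ and the rank.

### Tilt stability

Let $g=3$. For real $a<b$, put $\beta=(a+b)/2$ and
$$I=v_2-(a+b)v_1+ab\,v_0 .$$
On $\mathcal B_\beta$ define $\nu=I/\rho_\beta$, with $\nu=+\infty$ if $\rho_\beta=0$. Up to a positive factor, this is the tilt slope $\nu_{\omega,B}$ of [BMT] for
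$$\Omega=B+i\omega=D+\big(a+(b-a)e^{i\pi/3}\big)\ell.\tag{2}$$
An object $E\in\mathcal B_\beta$ is $\nu$-(semi)stable if $\nu(K)<(\le)\ \nu(E/K)$ for all $0\neq K\subsetneq E$.

We use two foundational results [BMS, Propositions B.2 and B.5]. First, HN filtrations for $\nu$ exist. Second, for $\omega=\sqrt3\alpha\ell$, stability of a given object is an open condition on $(\alpha,B)\in\mathbb R_{>0}\times\mathrm{NS}_{\mathbb R}(X)$. Openness is needed only for a density argument in §6.

Let $\mathcal T^\nu\subset\mathcal B_\beta$ consist of the objects whose nonzero quotients all have $\nu>0$. Let $\mathcal F^\nu$ consist of those whose nonzero subobjects all have $\nu\le0$. This is a torsion pair, and
$$\mathcal A_\Omega=\mathcal A(a,b):=\langle\mathcal F^\nu[1],\mathcal T^\nu\rangle .$$
The semistable objects with $\nu=0$ are the nonzero objects of $\mathcal F^\nu$ with $I=0$. Sheaves of dimension $\le1$ lie in $\mathcal T^\nu$.

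By (S4), a torsion-free slope semistable sheaf $Q$ satisfies
$$I(Q)\le \operatorname{rk}(Q)\,(\mu(Q)-a)(\mu(Q)-b).\tag{3}$$
Together with (S1), this shows that $I\ge0$ on $\mathcal T^\nu$, with equality only for zero-dimensional sheaves. In particular, $I\ge0$ on $\mathcal A(a,b)$.

## 3. The estimate

In this section $g\ge2$ is arbitrary, and $m$ also denotes multiplication by $m$.

### The Poincaré transform

Let $W$ and $Y$ be dual abelian varieties. Let $S:D^b(W)\to D^b(Y)$ and $S^t:D^b(Y)\to D^b(W)$ be the functors whose kernel is the Poincaré bundle $P$. We use the following results of Mukai [Mu2, Theorem 2.2, (3.1), (3.4), Proposition 3.11].

- Both functors are equivalences. Moreover $S^t(\mathcal O_0)=\mathcal O_W$, $\ S^t m^*\cong m_*S^t$, and $S(E\otimes P_y)$ is a translate of $SE$.
- Let $L$ be a symmetric ample line bundle, and let $\varphi_L:W\to Y$ be the associated isogeny, of degree $\chi(L)^2$. Then $L^{-1}=S^t(G)$ for a vector bundle $G$, and
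$$\varphi_L^*G\cong L^{\oplus\chi(L)},\qquad \varphi_L^*S(L)\cong (L^{-1})^{\oplus\chi(L)}.$$

The projection formula gives isomorphisms, functorial in $K\in D^b(Y)$,
$$R\Gamma(Y,SE\otimes m^*K)\cong R\Gamma(W,E\otimes m_*S^tK)\cong R\Gamma(W,m^*E\otimes S^tK).\tag{4}$$

Fix a rational ample class $\ell$ on $W$. Let $L$ be a power of a fixed symmetric very ample bundle, with $c_1(L)=d\ell$. Define the ample class $\hat\ell$ on $Y$ by $\varphi_L^*\hat\ell=d^2\ell$. It is independent of $d$, and
$$S^H(e^{t\ell})=(t^g\ell^g/g!)\,e^{-\hat\ell/t},\tag{5}$$
because both sides are polynomials in $t$ that agree at every such $d$. We use the polarizations $\ell,\hat\ell$ and twist zero on $W,Y$.

We have $\mathrm{ch}(G)=\chi(L)e^{\hat\ell/d}$ and $\chi(L)\hat\ell^g/g!=d^g$. So for $T\in D^b(Y)$, Riemann–Roch gives
$$\chi(T\otimes m^*G)=\sum_{i=0}^g\binom gi d^{\,i}m^{2(g-i)}v_i(T).\tag{6}$$
If $T$ is a sheaf, this equals $h^0(T\otimes m^*G)$ for $m\gg0$. Indeed, $H^i(T\otimes m^*G)$ is a summand of $H^i(\varphi_L^*T\otimes L^{m^2})^{\oplus\chi(L)}$, so Serre vanishing applies.

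By (4), $\chi(SE\otimes m^*G)=\chi(m^*E\otimes L^{-1})$. Comparing coefficients of powers of $m$ gives
$$v_i(SE)=(-1)^i(\ell^g/g!)\,v_{g-i}(E).\tag{7}$$

**Proposition 2.** *Let $E\in\mathcal B_0$ on $W$. Then $\mathcal H^i(SE)=0$ for $i<0$, and every subsheaf $T\subset\mathcal H^0(SE)$ has $w(T)\le0$.*

*Proof.* Put $F=\mathcal H^{-1}(E)$. By (S3), the HN slopes of $m^*F$ are $\le0$ for every $m$. The complex $SE$ lies in degrees $\ge-1$, so (4) gives
$$H^0(\mathcal H^{-1}(SE)\otimes m^*G)=H^0(m^*F\otimes L^{-1})=0 .$$
By (6), applied for $m\gg0$, we get $\mathcal H^{-1}(SE)=0$.

Now let $T\subset\mathcal H^0(SE)$. Replacing $E$ by $E\otimes P_y$ for very general $y$, we may assume that $T$ is locally free (possibly zero) near every torsion point of $Y$.

Take $d$ so large that (S5) applies to $|L|$ for all ranks $\le\operatorname{rk}F$. This choice does not depend on $m$. For each $m$, choose a general section $s:L^{-1}\to\mathcal O_W$, with zero divisor $\Sigma$. The HN factors of $m^*F$ restrict to semistable sheaves of slope $\le0$ on $\Sigma$. The only stable sheaf of slope $\le0$ with a nonzero section is $\mathcal O_\Sigma$. Hence $h^0(m^*F|_\Sigma)\le\operatorname{rk}F$.

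Since $\Sigma$ is general, the derived restriction $m^*E|_\Sigma$ has cohomology sheaves $m^*\mathcal H^i(E)|_\Sigma$. The restriction triangle therefore gives an exact sequence
$$H^0(m^*F|_\Sigma)\to H^0(m^*E\otimes L^{-1})\xrightarrow{\ s\ }H^0(m^*E).$$
So the kernel of the second map has dimension at most $\operatorname{rk}F$.

Write $s=S^t(u)$ with $u:G\to\mathcal O_0$. Its pullback is a map $m^*u:m^*G\to\mathcal O_{Y[m]}$, where $Y[m]$ is the set of $m$-torsion points. The morphism $T\to SE$ and (4) give a commutative square
$$\begin{array}{ccc}
H^0(T\otimes m^*G)&\xrightarrow{\ m^*u\ }&H^0(T\otimes\mathcal O_{Y[m]})\\
\downarrow&&\downarrow\\
H^0(m^*E\otimes L^{-1})&\xrightarrow{\quad s\quad}&H^0(m^*E).
\end{array}$$
The left arrow is injective, because $SE$ lies in degrees $\ge0$ and $G$ is locally free. Thus the kernel of the top arrow has dimension at most $\operatorname{rk}F$. Its target has dimension $m^{2g}\operatorname{rk}T$. Therefore
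$$h^0(T\otimes m^*G)\le m^{2g}\operatorname{rk}T+\operatorname{rk}F .$$

The term $m^{2g}\operatorname{rk}T$ is exactly the leading term of (6). Cancelling it, we obtain
$$\sum_{i=1}^g\binom gi d^{\,i}m^{2(g-i)}v_i(T)\le\operatorname{rk}F\qquad(m\gg0).$$
So the first nonzero number among $v_1(T),\dots,v_{g-1}(T)$ is negative. If they all vanish, then $d^gv_g(T)\le\operatorname{rk}F$ for arbitrarily large $d$, so $v_g(T)\le0$. ∎

### Other kernels

Let $\Phi$ be as in §1. We reduce to the Poincaré transform by isogenies. This reduction is not needed for (B).

**Proposition 3.** *There is an ample class $\ell_Y$ satisfying (1). Give $X$ the data $(\ell_X,-D_X)$ and $Y$ the data $(\ell_Y,D_Y)$. Then there is $c>0$ with*
$$v_i(\Phi E)=(-1)^ic\,v_{g-i}(E)\quad\text{for all }E\text{ and }i,\tag{8}$$
*and Proposition 2 holds with $\Phi$ in place of $S$.*

*Proof.* We first recall why $\mathcal E$ is semihomogeneous on $X\times Y$. By [Or, Theorem 2.10 and Corollary 2.13], there is an isomorphism $X\times\hat X\to Y\times\hat Y$, $(x,\xi)\mapsto(y,\eta)$, with
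$$t_{(x,y)}^*\mathcal E\cong\mathcal E\otimes(P_\xi^{-1}\boxtimes P_\eta).$$
Taking determinants shows that the homomorphism $(x,\xi)\mapsto(x,y)$ has finite kernel. It is therefore surjective, as required.

The bundle $\mathcal E$ is also simple, since its restrictions $\Phi(\mathcal O_x)$ are. A simple semihomogeneous bundle pulls back under some isogeny to a sum of copies of one line bundle [Mu1, Theorem 5.8 and Proposition 7.3]. So $n^*\mathcal E\cong N^{\oplus r}$ for some $n\ge1$ and some line bundle $N$.

Put $W=\hat Y$ and write $N=(L_X\boxtimes L_Y)\otimes(h\times1)^*P$, with $h:X\to W$ a homomorphism. Then $c_1(L_X)=n^*D_X$ and $c_1(L_Y)=n^*D_Y$. Push $n^*(\mathcal E\otimes p_X^*E)$ forward to $Y$. Base change and the projection formula give
$$L_Y^{-1}\otimes n^*\Phi(E\otimes n_*\mathcal O_X)\cong S(E^\sharp),\qquad E^\sharp:=Rh_*(L_X\otimes n^*E)^{\oplus r}.\tag{9}$$
The left side acts injectively on Chern characters. Thus $h$ contracts no curve, so it is an isogeny.

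Define ample classes $\ell$ on $W$ and $\ell_Y$ on $Y$ by $h^*\ell=n^*\ell_X$ and $n^*\ell_Y=\hat\ell$. Take Chern characters in (9), using $\mathrm{ch}(n_*\mathcal O_X)=n^{2g}$. Then (5) gives (1), and (7) with (S3) gives (8).

If $E\in\mathcal B_0$, then $E^\sharp\in\mathcal B_0$ by (S3). Since $\mathcal O_X$ is a summand of $n_*\mathcal O_X$, the object $L_Y^{-1}\otimes n^*\Phi E$ is a summand of $S(E^\sharp)$. So $\Phi E$ lies in degrees $\ge0$. A subsheaf $T\subset\mathcal H^0(\Phi E)$ gives a subsheaf $L_Y^{-1}\otimes n^*T\subset\mathcal H^0(SE^\sharp)$ with the same vector $v$. Hence $w(T)\le0$. ∎

Proposition 3 also applies to $\Psi=\Phi^{-1}[-g]$, whose kernel is $\mathcal E^\vee$, with the polarization $\ell_Y$. The twists are again $D_Y$ and $-D_X$. Applying (8) twice shows that the resulting vector $v$ on $X$ is proportional to the original one. The two are equal, because $v_0$ is the rank.

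**Corollary 4.** *Identify $D^b(X)$ with $D^b(Y)$ by $\Phi[1]$. Then*
$$\mathcal B_0^X\le\mathcal B_0^Y\le\mathcal B_0^X[g-2].$$

*Proof.* Let $E\in\mathcal B_0^X$. By Proposition 3 and (S2), $\Phi E[1]$ lies in degrees $\ge-1$ and has $\mathcal H^{-1}\in\mathcal F_0$. This is the first inequality. The same statement for $\Psi$ is the second. ∎

For $g=2$ this says $\Phi[1](\mathcal B_0^X)=\mathcal B_0^Y$. That is the surface analogue of (A), due to Huybrechts and Yoshioka [Hu, Yo].

## 4. The double tilt seen from the endpoints

From now on $g=3$.

**Lemma 5.** *Let $\mathcal A=\mathcal A(a,b)$.*

1. *$\mathcal A$ is a tilt of $\mathcal B_s$ for every $s\in[a,b]$.*
2. *If $E\in\mathcal A$ and $I(E)=0$, then $\rho_s(E)\le0$ for all $s\in[a,b]$. If moreover $E\in\mathcal B_a$, then $E$ is a zero-dimensional sheaf.*
3. *Every nonzero $E\in\mathcal B_b\cap\mathcal A[-1]$ has $\rho_b(E)>0$.*

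*Proof.* Let $M\in\mathcal B_\beta$. The last HN factor $Q$ of $\mathcal H^0(M)$ is a quotient of $M$ in $\mathcal B_\beta$. The first HN factor $K$ of $\mathcal H^{-1}(M)$ gives a subobject $K[1]\subset M$. Applying (3) to $Q$ and $K$ yields three statements.

- If $M\in\mathcal T^\nu$, then $\mathcal H^0(M)\in\mathcal T_b$. Otherwise $\beta<\mu(Q)\le b$, and so $\nu(Q)\le0$.
- If $M\in\mathcal F^\nu$, then $\mathcal H^{-1}(M)\in\mathcal F_a$. Otherwise $a<\mu(K)\le\beta$, and so $I(K[1])>0$.
- If $M\in\mathcal F^\nu$ and $I(M)=0$, then $M\in\mathcal B_s$ for all $s\in[a,b)$. Indeed, all quotients of $M$ have $I\ge0$, which excludes $\beta<\mu(Q)<b$.

(1) An object of $\mathcal A$ lies in degrees $-2,-1,0$. By the first two statements, it has $\mathcal H^{-2}\in\mathcal F_a\subset\mathcal F_s$ and $\mathcal H^0\in\mathcal T_b\subset\mathcal T_s$. So it lies in $\langle\mathcal B_s[1],\mathcal B_s\rangle$.

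(2) Take the triangle $M[1]\to E\to Z$ with $M\in\mathcal F^\nu$ and $Z\in\mathcal T^\nu$. Then $I(M)=I(Z)=0$. So $Z$ is zero-dimensional and $M\in\mathcal B_s$ for $s\in[a,b)$. Hence $\rho_s(E)=-\rho_s(M)\le0$ for these $s$, and for $s=b$ by continuity. If $E\in\mathcal B_a$, then $M=\mathcal H^{-1}_{\mathcal B_a}(E)=0$.

(3) Suppose $\rho_b(E)=0$. The sheaf $\mathcal H^{-1}(E)=\mathcal H^{-2}(E[1])$ lies in $\mathcal F_a$, so it vanishes by (S1). Thus $E$ is a sheaf of dimension $\le1$, and $E\in\mathcal A\cap\mathcal A[-1]=0$. ∎

## 5. Proof of (A)

By (2), we must show that
$$\Phi[1]\,\mathcal A^X(0,\lambda)=\mathcal A^Y(-1/\lambda,0),\qquad \Phi[2]\,\mathcal A^X(-\lambda,0)=\mathcal A^Y(0,1/\lambda).\tag{10}$$
The second equality is the first one for $\Psi$ and $1/\lambda$. So we prove the first.

Identify the two derived categories by $\Phi[1]$, and use primes for data coming from $Y$:
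$$\mathcal B=\mathcal B_0^X,\quad \mathcal A=\mathcal A^X(0,\lambda),\qquad \mathcal B'=\mathcal B_0^Y,\quad\mathcal A'=\mathcal A^Y(-1/\lambda,0).$$
By Corollary 4 and Lemma 5(1), $\mathcal B'$ and $\mathcal A$ are tilts of $\mathcal B$, while $\mathcal B[1]$ and $\mathcal A'$ are tilts of $\mathcal B'$. By (8),
$$w'=c\,(v_2,-v_1,v_0),\qquad I=v_2-\lambda v_1,\qquad I'=(c/\lambda)\,I .$$
Thus $I\ge0$ on both $\mathcal A$ and $\mathcal A'$. Also, Lemma 5(3) on $Y$ says that
$$v_2(E)>0\quad\text{for every nonzero }E\in\mathcal B'\cap\mathcal A'[-1].\tag{11}$$
We now apply Lemma 1 three times.

**Step 1: $\mathcal A'\le\mathcal B[1]$.** A nonzero $E\in\mathcal B'\cap\mathcal B[1]\cap\mathcal A'[-1]$ would have $v_1(E)\le0$, and $v_2(E)>0$ by (11). Then $I(E)>0$, which is impossible in $\mathcal A'[-1]$.

Hence $\mathcal B\le\mathcal B'\le\mathcal A'\le\mathcal B[1]$. In particular, $\mathcal A$ and $\mathcal A'$ are both tilts of $\mathcal B$.

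**Step 2: $\mathcal A'\le\mathcal A$.** Let $E\in\mathcal B\cap\mathcal A\cap\mathcal A'[-1]$. Then $I(E)=0$, so $E$ is a zero-dimensional sheaf on $X$ by Lemma 5(2). Therefore $\Phi E$ is a sheaf. It lies in $\mathcal F_0$ by Proposition 3 and (S2), so $E\in\mathcal B'$. Since $v_2(E)=0$, (11) gives $E=0$.

**Step 3: $\mathcal A\le\mathcal A'$.** Let $E\in\mathcal B\cap\mathcal A'\cap\mathcal A[-1]$. Again $I(E)=0$, so $v_2(E)=\lambda v_1(E)\ge0$. Lemma 5(2) on $Y$, with $s=0$, gives $v_2(E)\le0$. Thus $v_1(E)=v_2(E)=0$.

Since $\mathcal B\le\mathcal B'\le\mathcal A'$, we have $E\in\mathcal B'$. So $\Phi E$ lies in degrees $0$ and $1$, and $\mathcal H^1(\Phi E)\in\mathcal T_0$. By (S2) and Proposition 3,
$$c\,(0,0,\operatorname{rk}E)=w'(E)=w(\mathcal H^1(\Phi E))-w(\mathcal H^0(\Phi E))\ge0 .$$
Hence $\operatorname{rk}E\ge0$. On the other hand, $E\in\mathcal B$ and $v_1(E)=0$, so $\mathcal H^0(E)$ has dimension $\le1$ by (S1). It follows that the torsion-free sheaf $\mathcal H^{-1}(E)$ has rank zero, so it vanishes. Thus $E$ is a sheaf of dimension $\le1$, and $E\in\mathcal A\cap\mathcal A[-1]=0$.

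Steps 2 and 3 give $\mathcal A=\mathcal A'$. ∎

## 6. Proof of (B)

Write $\omega=\sqrt3\alpha\ell$, with $\ell$ rational and ample and $\alpha>0$. For either choice of $t=\pm2\alpha$, use the twist $D=B-\frac t2\ell$. Then $\{a,b\}=\{0,t\}$ in (2), and $I=v_2-tv_1$. Expanding $\mathrm{ch}^B=e^{-t\ell/2}\mathrm{ch}^D$ gives
$$\frac6{\ell^3}\Big(\mathrm{ch}_3^B-\frac{\omega^2}{18}\mathrm{ch}_1^B\Big)=v_3-tv_2-\frac t2\,I .$$
So we must show that $v_3(E)\le tv_2(E)$ for every nonzero $E\in\mathcal F^\nu$ with $I(E)=0$.

**Step 1: $D=0$.** Apply (10) to the Poincaré transform $S$ of $X$ and the object $E[1]\in\mathcal A(a,b)$. Put $N=SE[2]$ if $t>0$, and $N=SE[3]$ if $t<0$. Then $N$ lies in the double-tilted heart on $\hat X$ with endpoints $0$ and $-1/t$. By (7), $I(N)=0$. Lemma 5(2) and (7) now give
$$0\ge\rho_{-1/t}(N)=\frac{\ell^3}{6|t|}\big(v_3(E)-tv_2(E)\big).$$

The remaining steps are routine reductions to this case.

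**Step 2: $D$ rational.** Choose $n$ such that $n^*D=n^2D$ is integral. We claim that $n^*E\in\mathcal F^\nu$ for the data $(n^*\ell,n^*D)$. By (S3), a nonzero subobject $K\subset n^*E$ gives a subobject with the same tilt slope
$$n_*K\subset n_*n^*E=\bigoplus_{\xi\in\hat X[n]}E\otimes P_\xi .$$
The right side lies in $\mathcal F^\nu$, so $\nu(K)\le0$. This proves the claim. Now tensor $n^*E$ with a line bundle of class $-n^*D$ and apply Step 1.

**Step 3: $E$ stable, $D$ real.** The two values of $v_1(E)$ for the twists $B\pm\alpha\ell$ have average $\ell^2\mathrm{ch}_1^B(E)/\ell^3>0$. Choose the sign of $t$ so that $v_1^D(E)>0$, where the superscript records the twist. Then $t=v_2^D(E)/v_1^D(E)$. For rational $D'$ near $D$, put
$$t'=v_2^{D'}(E)/v_1^{D'}(E),\qquad \alpha'=|t'|/2,\qquad B'=D'+\tfrac{t'}2\ell .$$
At $(\alpha',B')$ the object $E$ is stable by openness, and has tilt slope zero by construction. Step 2 gives the inequality there. Now let $D'\to D$.

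**Step 4: $E$ semistable.** Lemma 5(2), applied to $E[1]$, gives $\rho_a(E)\ge0$ and $\rho_b(E)\ge0$. Equivalently, $\rho_\beta(E)\ge\alpha|\operatorname{rk}E|$. If $\operatorname{rk}E=0$, then $\rho_\beta(E)=\ell^2c_1(E)/\ell^3$ is a positive element of a fixed discrete subgroup of $\mathbb R$. So there is $\delta>0$ with $\rho_\beta\ge\delta$ on all semistable objects of tilt slope zero.

If $E$ is not stable, there is $0\ne K\subsetneq E$ with $\nu(K)=\nu(E/K)=0$. Let $Z$ be the $\mathcal T^\nu$-part of $E/K$, and let $K'\subset E$ be its preimage. Then $I(Z)=I(K')\le0$, so $Z$ is zero-dimensional. Hence $K'$ and $E/K'$ are both semistable of tilt slope zero, and each has $\rho_\beta\le\rho_\beta(E)-\delta$.

After finitely many such steps, $E$ is an iterated extension of stable objects of tilt slope zero. The inequality is additive, so Step 3 completes the proof. ∎

## References

- **[BMS]** A. Bayer, E. Macrì, P. Stellari, *The space of stability conditions on abelian threefolds, and on some Calabi–Yau threefolds*, Invent. Math. 206 (2016). Numbering as in arXiv:1410.1585.
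- **[BMT]** A. Bayer, E. Macrì, Y. Toda, *Bridgeland stability conditions on threefolds I: Bogomolov–Gieseker type inequalities*, J. Algebraic Geom. 23 (2014); arXiv:1103.5010.
- **[CF]** Y. Cheng, S. Feyzbakhsh, *Stability conditions on threefolds*, arXiv:2607.04788.
- **[HL]** D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.
- **[Hu]** D. Huybrechts, *Derived and abelian equivalence of K3 surfaces*, J. Algebraic Geom. 17 (2008).
- **[JP]** Z. Jiang, G. Pareschi, *Cohomological rank functions on abelian varieties*, Ann. Sci. Éc. Norm. Supér. 53 (2020).
- **[Li]** C. Li, *A remark on stability conditions on smooth projective varieties*, arXiv:2601.22994.
- **[LLPZ]** C. Li, Z. Liu, A. Perry, X. Zhao, *Generalized Bogomolov–Gieseker inequalities via Frobenius*, arXiv:2610.18595.
- **[MP1]** A. Maciocia, D. Piyaratne, *Fourier–Mukai transforms and Bridgeland stability conditions on abelian threefolds*, Algebr. Geom. 2 (2015); arXiv:1304.3887.
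- **[MP2]** A. Maciocia, D. Piyaratne, *Fourier–Mukai transforms and Bridgeland stability conditions on abelian threefolds II*, Internat. J. Math. 27 (2016); arXiv:1310.0299.
- **[Mu1]** S. Mukai, *Semi-homogeneous vector bundles on an abelian variety*, J. Math. Kyoto Univ. 18 (1978).
- **[Mu2]** S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).
- **[OAI]** OpenAI, *Prescribed large-volume charges on threefolds with trivial canonical bundle*, preprint, 2026, github.com/openai/math.
- **[Or]** D. Orlov, *Derived categories of coherent sheaves on abelian varieties and equivalences between them*, Izv. Math. 66 (2002).
- **[Pi1]** D. Piyaratne, *Fourier–Mukai transforms and stability conditions on abelian varieties*, arXiv:1512.02034.
- **[Pi2]** D. Piyaratne, *Stability conditions under the Fourier–Mukai transforms on abelian threefolds*, arXiv:1709.09351.
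- **[Re]** N. Rekuski, *An asymptotic Γ-BMT inequality*, arXiv:2610.31399.
- **[Yo]** K. Yoshioka, *Stability and the Fourier–Mukai transform II*, Compos. Math. 145 (2009).
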